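\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Differentiability of the Shape Function]{A Short Proof of Differentiability of the Shape Function for Directed Polymers in Continuous Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakhtin and Dow proved that the shape function of a directed polymer in discrete time and continuous space is differentiable everywhere. We give a short, self-contained proof of their theorem and of their formula for the derivative. One argument covers zero and positive temperature, and the same two elementary lemmas also give existence and convexity of the shape function. The proof needs fewer assumptions and shows that the derivative is locally Lipschitz.
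\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result.}
This note gives a short proof of the following theorem of Bakhtin and Dow \cite{BD1}. The precise versions are Theorems~\ref{thm:diff0} and~\ref{thm:diff1}.

\begin{theorem}
Consider a directed polymer on $\Z\times\R$ with a $C^2$ nearest neighbor energy, in a potential that is i.i.d.\ in time and stationary in space. Under mild growth and moment conditions, the shape function is differentiable at every slope, both at zero and at positive temperature.
\end{theorem}

We use no result of \cite{BD1}. Beyond textbook analysis, the only input is Kingman's subadditive ergodic theorem.

\subsection{Polymers and shape functions.}
The model is specified by a function $V:\R\to\R$ and a random potential $F=(F_k(x))_{k\in\Z,\,x\in\R}$. A path $\gamma=(\gamma_m,\dots,\gamma_n)$ with increments $\Delta_k\gamma=\gamma_{k+1}-\gamma_k$ has action
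\[
A^{m,n}(\gamma)=\sum_{k=m}^{n-1}\big[V(\Delta_k\gamma)+F_k(\gamma_k)\big].
\]
Once the endpoints $\gamma_m=x$ and $\gamma_n=y$ are fixed, we regard $A^{m,n}$ as a function of the interior points $(\gamma_{m+1},\dots,\gamma_{n-1})\in\R^{n-m-1}$. Here $\R^0$ is a single point of unit mass. The minimal action and the partition function are
\[
A^{m,n}_{x,y}=\inf A^{m,n},\qquad Z^{m,n}_{x,y}=\int e^{-A^{m,n}(\gamma)}\,d\gamma_{m+1}\cdots d\gamma_{n-1}.
\]
The shape functions $\Lambda_0(v)$ and $\Lambda_1(v)$, at temperatures $0$ and $1$, are the linear growth rates in $n$ of $A^{0,n}_{0,vn}$ and $-\log Z^{0,n}_{0,vn}$.

\subsection{Differentiability}
When $V$ is quadratic, shear invariance forces the shape function to be quadratic, see \cite{BCK,Bak,BL}. For general $V$, only the law of the environment is shear invariant. Bakhtin and Dow \cite{BD1} discovered that this suffices for differentiability. Shearing an optimal path bounds the shape function from above by a linear function plus a quadratic error, and a convex function with such a bound has no corner.

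Their method was later extended to other zero temperature models: to continuous time in \cite{BD2}, to continuous first passage percolation in \cite{BD3}, and to piecewise smooth energies in Poissonian environments in \cite{BE}. For lattice models, differentiability results have recently been obtained by different methods, see the preprints \cite{OAI,JRAS}.

\subsection{Our argument and assumptions}
We keep the shear and the concluding convexity step of \cite{BD1}. The simplification is in the estimates, which take up most of that paper. We first add constants to $V$ and $F$ to make them positive. Then all errors can be measured \emph{relative to the free energy itself}, deterministically and for each finite $n$. Shifting the increments by at most $|h|$ multiplies the free energy by at most $e^{O(|h|)}$, and the error beyond the linear term is at most $O(h^2)$ times the free energy. This has three consequences.

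First, the Taylor remainder needs no separate study. In \cite[Section~4]{BD1} it is controlled by introducing shape functions for the pairs $(\alpha V,\beta F)$, proving their concavity in $(\alpha,\beta)$, and deducing almost sure bounds on the average of $V$ along the polymer. The same route is taken in \cite{BD2}, and in \cite{BD3} the remainder bound is a hypothesis to be checked for each model. Here one application of Jensen's inequality, Lemma~\ref{lem:energy}(a), replaces that step. It can be viewed as a finite volume form of the concavity used in \cite{BD1}.

Second, the same estimates let us move the endpoints of the polymer and prove continuity of the shape function, in a few lines each. This replaces the truncation, tail estimates, Borel--Cantelli argument and path construction of \cite[Section~5]{BD1}.

Third, the estimates hold for every minimizer and have the same form at both temperatures. So there is one proof instead of two, and no measurable selection theorem is needed.

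The tools are classical: Sturm comparison, the Gibbs--Bogoliubov inequality, and the fact that a convex semiconcave function has a locally Lipschitz derivative (see \cite{CS}). The idea of gaining subadditivity by letting the endpoints range over a window is taken from \cite{BL}, where the worst endpoints are used. We average over the window and let it shrink.

\section{The setting and statements of main results}\label{sec:setting}

\subsection{Zero temperature setting and main results}\label{sec:zero}
The assumptions here are those of \cite{BD1}. The $F_k$, $k\in\Z$, are i.i.d.\ random continuous functions on $\R$, and $\Prb$ is their joint law. Each $F_k$ is a stationary process, bounded below by a deterministic constant, and $\E F_0(0)<\infty$. The function $V\in C^2(\R)$ satisfies
\begin{equation}\label{eq:V}
\lim_{|x|\to\infty}V(x)=+\infty,\qquad \limsup_{|x|\to\infty}\frac{V''(x)}{V(x)}<\infty.
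\end{equation}
We write $\Gamma^n(v)$ for the set of paths with $\gamma_0=0$ and $\gamma_n=vn$.

\begin{theorem}\label{thm:shape0}
There is a nonrandom convex function $\Lambda_0:\R\to\R$ such that, for each $v\in\R$, $\frac1nA^{0,n}_{0,vn}\to\Lambda_0(v)$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:diff0}
$\Lambda_0$ is differentiable on $\R$, and $\Lambda_0'$ is locally Lipschitz. For each $v\in\R$, almost surely, every sequence of minimizers $\gamma^n$ of $A^{0,n}$ over $\Gamma^n(v)$ satisfies
\[
\Lambda_0'(v)=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}V'(\Delta_k\gamma^n).
\]
\end{theorem}

\subsection{Positive temperature setting and main results}
To the assumptions of Section~\ref{sec:zero} we add only
\begin{equation}\label{eq:int}
\int_\R e^{-V(x)/2}\,dx<\infty.
\end{equation}
The polymer measure $\mu^n_v$ is the probability measure on $\Gamma^n(v)$ with density $e^{-A^{0,n}}/Z^{0,n}_{0,vn}$. We write $\mu(f)$ for $\int f\,d\mu$.

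\begin{theorem}\label{thm:shape1}
There is a nonrandom convex function $\Lambda_1:\R\to\R$ such that, for each $v\in\R$, $-\frac1n\log Z^{0,n}_{0,vn}\to\Lambda_1(v)$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:diff1}
$\Lambda_1$ is differentiable on $\R$, and $\Lambda_1'$ is locally Lipschitz. For each $v\in\R$, almost surely,
\[
\Lambda_1'(v)=\lim_{n\to\infty}\mu^n_v\bigg(\frac1n\sum_{k=0}^{n-1}V'(\Delta_k\gamma)\bigg).
\]
\end{theorem}

\begin{remark}
In place of \eqref{eq:int}, three conditions are imposed in \cite{BD1}: $\liminf_{|x|\to\infty}|V'(x)|>0$, $|V'|=O(|V|^\theta)$ at infinity for some $\theta<1$, and $\E\sup_{|x|\le1/2}F_0(x)<\infty$. The first of these, with \eqref{eq:V}, makes $V$ grow at least linearly and so implies \eqref{eq:int}. Thus our theorems contain those of \cite{BD1}. They also cover, for example, $V(x)=\cosh x$ and $V(x)=(1+x^2)^{1/4}$. Other positive temperatures are handled by rescaling $V$ and $F$.
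\end{remark}

\subsection{Normalization and common notation}
Fix the temperature $T\in\{0,1\}$ and write $\Lambda=\Lambda_T$. Adding constants to $V$ and $F$ shifts $\Lambda$ by a constant. It does not affect the assumptions, $V'$, the minimizers or the polymer measures. So we may assume that
\begin{equation}\label{eq:norm}
F\ge0,\qquad V\ge1,\qquad\text{and, if $T=1$,}\quad\int_\R e^{-V/2}\le1.
\end{equation}
Now $V''/V$ is continuous on $\R$, so by \eqref{eq:V} there is $c>0$ with
\begin{equation}\label{eq:c}
V''\le c^2V\quad\text{on }\R.
\end{equation}

We call a continuous function $H:\R^j\to[0,\infty)$ an \emph{energy} if it tends to infinity at infinity and, in the case $T=1$, satisfies $\int e^{-H/2}\le1$. Its free energy $\Phi(H)\in[0,\infty)$ and Gibbs measure $\mu_H$ are
\[
\begin{array}{lll}
\Phi(H)=\min H, & \mu_H=\text{the Dirac mass at any one minimizer}, & \text{if }T=0,\\[3pt]
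\Phi(H)=-\log\int e^{-H},\quad & \mu_H(d\gamma)=e^{\Phi(H)-H(\gamma)}\,d\gamma, & \text{if }T=1.
\end{array}
\]
For any $h\in\R$ and any fixed endpoints, $\sum_{k=m}^{n-1}[V(\Delta_k\gamma+h)+F_k(\gamma_k)]$ is an energy. To check the integral bound, discard $F$ and the last $V$ term, take the other increments as variables, and use \eqref{eq:norm}.

Let $G^{m,n}_{x,y}$ be the free energy of $A^{m,n}$ with endpoints $x,y$. It equals $A^{m,n}_{x,y}$ if $T=0$ and $-\log Z^{m,n}_{x,y}$ if $T=1$. It is jointly measurable in $(F,x,y)$, since the infimum can be taken over rational interior points. Put $G^n(v)=G^{0,n}_{0,vn}$.

In Section~\ref{sec:shear} we recall the shear. In Section~\ref{sec:proofs} we prove two deterministic lemmas and derive the differentiability theorems from the shape theorems. The shape theorems are proved in Section~\ref{sec:shape}, using only Sections~\ref{sec:shear} and~\ref{sec:lemmas}.

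\section{The Sheared Environment}\label{sec:shear}

Fix $v\in\R$. For $h\in\R$, define an energy on $\Gamma^n(v)$ by
\[
B^n_h(\gamma)=\sum_{k=0}^{n-1}\big[V(\Delta_k\gamma+h)+F_k(\gamma_k)\big].
\]
In particular, $B^n_0=A^{0,n}$ and $\Phi(B^n_0)=G^n(v)$.

The translation $\gamma_k\mapsto\gamma_k+hk$ maps $\Gamma^n(v)$ onto $\Gamma^n(v+h)$ and preserves Lebesgue measure. It turns $B^n_h$ into the action $A^{0,n}$ for the environment $(F_k(\,\cdot-hk))_{k\in\Z}$. This environment has the same law as $F$, because the $F_k$ are independent and stationary. Hence, as observed in \cite{BD1},
\begin{equation}\label{eq:shear}
\big(\Phi(B^n_h)\big)_{n\in\N}\stackrel{d}{=}\big(G^n(v+h)\big)_{n\in\N}.
\end{equation}

\section{Proofs of Theorems~\ref{thm:diff0} and~\ref{thm:diff1}}\label{sec:proofs}

\subsection{Deterministic lemmas}\label{sec:lemmas}
The first lemma is a substitute for Taylor's formula that involves no second derivative.

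\begin{lemma}\label{lem:V}
For all $x,h\in\R$,
\begin{equation}\label{eq:cosh}
V(x+h)\le V(x)\cosh ch+V'(x)\frac{\sinh ch}{c}.
\end{equation}
Consequently, $|V'|\le cV$ and $V(x+h)\le e^{c|h|}V(x)$.
\end{lemma}

\begin{proof}
Integrating by parts twice shows that the left side of \eqref{eq:cosh} minus the right side equals
\[
\int_0^h\frac{\sinh c(h-s)}{c}\,(V''-c^2V)(x+s)\,ds.
\]
By \eqref{eq:c}, this is nonpositive for either sign of $h$. Since $V>0$, dividing \eqref{eq:cosh} by $\cosh ch$ and letting $h\to\pm\infty$ gives $V\pm V'/c\ge0$. Inserting $|V'|\le cV$ in \eqref{eq:cosh} gives the last claim.
\end{proof}

The second lemma converts pointwise bounds on energies into bounds on free energies.

\begin{lemma}\label{lem:energy}
Let $H$ and $\tilde H$ be energies on $\R^j$. Then:
\begin{enumerate}
\item[(a)] $\mu_H(H)\le2\Phi(H)$;
\item[(b)] $\Phi(\tilde H)\le\Phi(H)+\mu_H(\tilde H-H)$;
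\item[(c)] if $\tilde H\le e^sH+b$ with constants $s,b\ge0$, then $\Phi(\tilde H)\le e^{2s}\Phi(H)+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T=0$, (a) and (b) are immediate from $\mu_H(H)=\min H\ge0$. For $T=1$, they follow from Jensen's inequality:
\begin{gather*}
e^{\mu_H(H)/2}\le\mu_H(e^{H/2})=e^{\Phi(H)}\int e^{-H/2}\le e^{\Phi(H)},\\
e^{-\mu_H(\tilde H-H)}\le\mu_H(e^{H-\tilde H})=e^{\Phi(H)-\Phi(\tilde H)}.
\end{gather*}
In the setting of (c), parts (b) and (a) give $\Phi(\tilde H)\le(2e^s-1)\Phi(H)+b$, and $2e^s-1\le e^{2s}$.
\end{proof}

\subsection{Zero and positive temperature models}

\begin{proof}[Proof of Theorems~\ref{thm:diff0} and~\ref{thm:diff1}]
Fix $v$. Let $\mu$ be the Gibbs measure of $B^n_0$, that is, the Dirac mass at $\gamma^n$ if $T=0$ and $\mu^n_v$ if $T=1$. Put
\[
g_n=\mu\bigg(\frac1n\sum_{k=0}^{n-1}V'(\Delta_k\gamma)\bigg).
\]
By $|V'|\le cV$ and Lemma~\ref{lem:energy}(a), $g_n$ is well defined and $|g_n|\le2c\,G^n(v)/n$. Summing \eqref{eq:cosh} along a path and using $F\ge0$, we get
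\[
B^n_h-B^n_0\le(\cosh ch-1)B^n_0+\frac{\sinh ch}{c}\sum_{k=0}^{n-1}V'(\Delta_k\gamma).
\]
Therefore Lemma~\ref{lem:energy}(b) and (a) yield, for all $n$, $h$ and $F$,
\begin{equation}\label{eq:key}
\frac{\Phi(B^n_h)}{n}\le(2\cosh ch-1)\frac{G^n(v)}{n}+\frac{\sinh ch}{c}\,g_n.
\end{equation}

By \eqref{eq:shear} and the shape theorems, almost surely $\Phi(B^n_h)/n\to\Lambda(v+h)$ for all $h\in\Q$. On this event $(g_n)$ is bounded. Let $g$ be any of its limit points. Then \eqref{eq:key} gives
\begin{equation}\label{eq:limit}
\Lambda(v+h)-\Lambda(v)\le2(\cosh ch-1)\Lambda(v)+\frac{\sinh ch}{c}\,g
\end{equation}
for $h\in\Q$, and hence for all $h\in\R$ by continuity of $\Lambda$. The right side is $gh+O(h^2)$, so the one-sided derivatives satisfy $\partial^+\Lambda(v)\le g\le\partial^-\Lambda(v)$. Convexity gives $\partial^-\Lambda(v)\le\partial^+\Lambda(v)$. Thus $\Lambda'(v)$ exists and equals $g$. Since $g$ was an arbitrary limit point, $g_n\to\Lambda'(v)$.

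Finally, adding \eqref{eq:limit} for $h$ and $-h$ gives
\[
0\le\Lambda(v+h)+\Lambda(v-h)-2\Lambda(v)\le4(\cosh ch-1)\Lambda(v),\qquad v,h\in\R.
\]
Dividing by $h^2$ and letting $h\to0$, we obtain $0\le\Lambda''\le2c^2\Lambda$ in the sense of distributions. So $\Lambda'$ is locally Lipschitz.
\end{proof}

\section{The Shape Theorems}\label{sec:shape}

We use Kingman's theorem \cite{Kin} in the following form. Let $\theta$ be an ergodic measure preserving map, and let $X_n\ge0$ satisfy $\E X_1<\infty$ and $X_{m+n}\le X_m+X_n\circ\theta^m$. Then $\lambda=\lim_n\E X_n/n$ exists and is finite, and $X_n/n\to\lambda$ almost surely.

\begin{proof}[Proof of Theorems~\ref{thm:shape0} and~\ref{thm:shape1}]
\emph{Averaging over endpoints.} Let $\eps\in(0,1]$. For $l<m<n$ and $x,y,z\in\R$,
\begin{equation}\label{eq:glue}
G^{l,n}_{x,z}\le\log\frac1\eps+\frac1\eps\int_0^\eps\big(G^{l,m}_{x,y+r}+G^{m,n}_{y+r,z}\big)\,dr.
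\end{equation}
For $T=0$, this follows by concatenating paths. For $T=1$, it follows from $Z^{l,n}_{x,z}\ge\int_0^\eps Z^{l,m}_{x,y+r}Z^{m,n}_{y+r,z}\,dr$ and Jensen's inequality. Define
\[
X^{m,n}_{x,y}=\log\frac1\eps+\frac1{\eps^2}\int_0^\eps\!\!\int_0^\eps G^{m,n}_{x+s,y+t}\,ds\,dt\ \ge0.
\]
Averaging \eqref{eq:glue} over the two outer endpoints gives
\begin{equation}\label{eq:tri}
X^{l,n}_{x,z}\le X^{l,m}_{x,y}+X^{m,n}_{y,z}.
\end{equation}

Fix $v$, and let $X_n=X^{0,n}_{0,vn}$ and $(\theta F)_k(x)=F_{k+1}(x+v)$. The map $\theta$ acts as the shift on the i.i.d.\ sequence $(F_k(\,\cdot+vk))_{k\in\Z}$, so it is measure preserving and ergodic. By \eqref{eq:tri}, $X_{m+n}\le X_m+X_n\circ\theta^m$. Also $\E X_1<\infty$, because $G^{0,1}_{x,y}=V(y-x)+F_0(x)$. Hence, almost surely,
\[
X_n/n\to\lambda_\eps(v):=\lim_{n\to\infty}\E X_n/n<\infty.
\]

\emph{Existence of the limit.} Let $n\ge2$, and move the endpoints of a path from $x,y$ to $x',y'$, with $|x-x'|,|y-y'|\le\eps$. Each increment changes by at most $\eps$. By Lemma~\ref{lem:V}, the new action is at most $e^{c\eps}$ times the old one, plus $F_0(x')$. So Lemma~\ref{lem:energy}(c) gives
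\[
G^{0,n}_{x',y'}\le e^{2c\eps}G^{0,n}_{x,y}+F_0(x').
\]
We apply this in both directions to the endpoints $(0,vn)$ and $(s,vn+t)$, and average over $s,t\in[0,\eps]$:
\[
G^n(v)\le e^{2c\eps}X_n+F_0(0),\qquad X_n\le e^{2c\eps}G^n(v)+\log\frac1\eps+\frac1\eps\int_0^\eps F_0(s)\,ds.
\]
The additive terms do not depend on $n$. Thus, almost surely, for all $\eps=1/j$ with $j\in\N$,
\[
e^{-2c\eps}\lambda_\eps(v)\le\liminf_{n\to\infty}\frac{G^n(v)}n\le\limsup_{n\to\infty}\frac{G^n(v)}n\le e^{2c\eps}\lambda_\eps(v).
\]
Letting $j\to\infty$ shows that $G^n(v)/n$ has a finite almost sure limit $\Lambda(v)\ge0$. It equals $\lim_j\lambda_{1/j}(v)$ and so is nonrandom.

\emph{Convexity.} By \eqref{eq:tri} and stationarity,
\[
\E X^{0,2n}_{0,(v+w)n}\le\E X^{0,n}_{0,vn}+\E X^{0,n}_{0,wn}.
\]
So every $\lambda_\eps$ is midpoint convex, and therefore so is $\Lambda$. Lemma~\ref{lem:V} gives $B^n_h\le e^{c|h|}B^n_0$. By Lemma~\ref{lem:energy}(c) and \eqref{eq:shear}, it follows that $\Lambda(v+h)\le e^{2c|h|}\Lambda(v)$ for all $v$ and $h$. Exchanging the roles of $v$ and $v+h$, we see that $\Lambda$ is continuous. A continuous midpoint convex function is convex.
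\end{proof}

\end{document}
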